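# Classical envelopes and comparison for degenerate stochastic path-dependent Bellman and Isaacs equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study second-order Bellman and Isaacs equations whose coefficients depend on the whole state path and are only measurable in $\omega$. The diffusion coefficient may be random, path-dependent, controlled and degenerate. We prove that the value field of the control problem is the upper envelope of the classical subsolutions and the lower envelope of the classical supersolutions. We also prove a comparison principle for viscosity semisolutions, which requires neither convexity of the Hamiltonian nor continuity of the semisolutions in the path variable.

## 1. Known results and what is new

Qiu [Q20] introduced the stochastic path-dependent Bellman equation. His standing assumption (A1) is that the data are bounded and Lipschitz in the supremum norm. His main theorem [Q20, Theorem 5.3] states that $\underline u=V=\overline u$. Here $V$ is the value field, and $\underline u,\overline u$ are the envelopes of the classical sub- and supersolutions. The theorem needs two further assumptions.

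- **(A2)** The coefficient $\sigma$ is deterministic, smooth, and depends on the path only through the current state. It is uniformly nondegenerate in Brownian directions on which the other data do not depend.
- **(A3)** The other data can be approximated by cylinder functions uniformly on the whole path space. This already excludes the terminal cost $\|x\|\wedge1$.

That paper proves no comparison principle between viscosity sub- and supersolutions. The best related results I know are the following.

- Qiu [Q26] proves existence and uniqueness for **state-dependent Bellman** equations, with a reformulated notion of solution. He allows random, controlled, degenerate diffusion, locally Lipschitz dynamics, and costs of polynomial growth.
- For equations with both measurable randomness and path dependence, uniqueness is known in the **first-order** case [Q20b, QY].
- For **Isaacs** equations with measurable randomness, uniqueness is known for state-dependent data with deterministic $\sigma$ under structural restrictions [QZ], and for a one-dimensional linear Neumann problem [BLL].
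- The theory of deterministic path-dependent equations [Z, CGRR, TZ] covers random coefficients only when they are continuous in the Brownian path. The paper [ZTZ] treats a different Bellman equation, posed on a space of processes.

This paper proves three things.

1. The main theorem of [Q20] holds **without (A2) and (A3)**. It extends to a class of unbounded path-dependent data that contains the coefficient class of [Q26].
2. For this class, $V$ is the unique viscosity solution. Under (A1), comparison and uniqueness hold for the **original definition** of [Q20].
3. Comparison holds in the same generality for **Isaacs equations**.

I do not prove existence for Isaacs equations. The state-dependent papers above use their own notions of solution, so the comparison with them concerns the equations covered.

Several ideas are borrowed:

- the smooth gauge is a variant of Zhou's [Z];
- mollification of subsolutions follows Krylov [K00];
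- conditional-expectation correctors are used in [Q20], and upper fields built along a controlled trajectory in [Q26];
- Section 6 adapts the Borwein–Preiss argument [BP];
- reduction to finite dimensions by partial maximization goes back to Lions [L].

## 2. Setting and results

Let $W$ be an $m$-dimensional Brownian motion on $[0,\infty)$ with augmented natural filtration $(\mathscr F_t)$, and write $E_t=E[\,\cdot\mid\mathscr F_t]$. Let $\mathbf C\subset\mathbf D$ be the continuous and the càdlàg paths $[0,T]\to\mathbb R^d$, with the supremum norm. Put $x_t=x(\cdot\wedge t)$.

A *field* is a function $u(\omega,t,x)$, measurable for the product of the progressive and Borel σ-algebras, with $u(t,x)=u(t,x_t)$. Continuity of fields refers to $|t-t'|+\|x_t-x'_{t'}\|$.

### Data

The control space is a product $U=U_1\times U_2$ of separable metric spaces. In the *Bellman case*, $U_2$ is a point. Infima and suprema over $U_1,U_2$ are taken over fixed countable dense subsets. This makes no difference in the Bellman case, or when $U_2$ is compact.

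Write $\kappa=(\beta,\sigma)\in\mathbb R^d\times\mathbb R^{d\times m}$. We merge the terminal cost $G$ into the running cost by setting
$$f(T,x,v)=G(x),\qquad \mu=dt+\delta_T,\qquad \|e\|_1=E\int_{[0,T]}|e|\,d\mu .$$

**Assumption (H).** For $(x,v)\in\mathbf D\times U$, the processes $\kappa(t,x,v)$ and $f(t,x,v)$ are progressive. They depend on $x$ only through $x_t$, are continuous in $v$, and satisfy
$$|\kappa|\le L(1+\|x\|),\qquad |f|\le L(1+\|x\|)^q .$$
For $\|x\|,\|y\|\le R$,
$$|\kappa(t,x,v)-\kappa(t,y,v)|\le L_R\|x-y\|,$$
$$|f(t,x,v)-f(t,y,v)|\le\rho_{R,\delta}(t)\quad\text{if }\|x-y\|\le\delta .$$
Here $\rho_{R,\delta}$ is progressive and tends to $0$ pointwise as $\delta\downarrow0$.

We may take $\rho_{R,\delta}\le2L(1+R)^q$, so that $\|\rho_{R,\delta}\|_1\to0$.

**Assumption (Hb).** In addition, $\kappa$ and $f$ are bounded, and $L_R$ and $\rho_{R,\delta}=\rho_\delta$ do not depend on $R$.

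We read (A1) in the usual way, with progressive coefficients and bounds valid off a single null set. It is then a special case of (Hb).

### Test fields

We use the derivatives of [Q20, Definitions 2.1 and 2.2(i)]:

- $\nabla$ is the vertical derivative;
- along a frozen path, $d\phi=\mathfrak d_t\phi\,dt+\mathfrak d_\omega\phi\,dW$;
- $\mathfrak d_\omega\nabla\phi$ is the density of the covariation of $\nabla\phi$ with $W$ along frozen paths.

Finitely many exceptional times in $[0,T)$ are allowed, and are ignored in pointwise inequalities. Between them, $\nabla\phi$ and $\mathfrak d_\omega\nabla\phi$ are continuous. For $a=(b,S)$ put
$$\mathcal A^a\phi=\mathfrak d_t\phi+b\cdot\nabla\phi+\operatorname{tr}\big(\tfrac12SS^\top\nabla^2\phi+S\,\mathfrak d_\omega\nabla\phi\big)\quad(t<T),\qquad \mathcal A^a\phi(T,x)=-\phi(T,x),$$
$$\mathcal H\phi(t,x)=\inf_{v_1}\sup_{v_2}\big\{\mathcal A^{\kappa(t,x,v)}\phi(t,x)+f(t,x,v)\big\}.$$
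The equation is $\mathcal Hu=0$. At $t=T$ it is the terminal condition.

A continuous field $\psi$ on $\mathbf D$ is *regular of degree $r$* if the following hold.

- The field $\psi$ and its five derivatives are bounded and Lipschitz in $x$ on $\{\|x\|\le R\}$, with deterministic constants $C(1+R)^r$.
- Itô's formula holds: $\psi(t,X)-\int^t\mathcal A^{(b,S)}\psi(s,X)\,ds$ is a local martingale on any stochastic interval on which $dX=b\,dt+S\,dW$.

For progressive $e$, bounded on $[0,T)$ and with $e(T)\in L^2$, put
$$Y^e(t)=E_t\int_{[t,T]}e\,d\mu,\qquad\text{so that}\qquad\mathcal A^aY^e=-e .$$
A *test field* is a sum $\phi=\psi+Y^e$ with $\psi$ regular. It is *of bounded type* if $r=0$. Test fields of bounded type belong to the class $\mathscr C^2_{\mathscr F}$ of [Q20].

A test field is a *classical subsolution* if $\mathcal H\phi\ge0$ for all $x\in\mathbf D$, $P\otimes\mu$-a.e. It is a *classical supersolution* if $\mathcal H\phi\le0$ in the same sense.

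### Viscosity solutions

A *pair* $p=(\tau,\xi)$ consists of a stopping time $\tau\le T$ and an $\mathscr F_\tau$-measurable path $\xi=\xi_\tau\in\mathbf C$. It is *bounded* if $\|\xi\|\in L^\infty$. We write $p'\succeq p$ if $\tau'\ge\tau$ and $\xi'_\tau=\xi$. A point $(t,x)$ is identified with the pair $(t,x_t)$.

A test field $\phi$ *touches $u$ from above* at a bounded pair $p$ on $B\in\mathscr F_\tau$ if, on $B$,
$$u(p)=\phi(p),\qquad E_\tau(u-\phi)(p')\le0\quad\text{for all bounded }p'\succeq p .$$

**Definition.** Let $u$ be a field on $\mathbf C$ with $|u|\le\Xi(1+\|x\|)^r$ for some $\Xi\in L^2$ and $r\ge0$. It is a *viscosity subsolution* if:

1. Almost surely, $u(T,\cdot)\le G$, and $\limsup_{s\uparrow t}u(s,x)\le u(t,x)$ for all $t>0$ and all $x$.
2. There are no test field $\phi$, bounded pair $p$, non-null $B\in\mathscr F_\tau$, stopping time $\hat\tau\in(\tau,T]$ and $\eta>0$ such that $\phi$ touches $u$ from above at $p$ on $B$ and
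$$\mathcal H\phi(t,x)\le-\eta\quad\text{for all }x\in\mathbf C\text{ with }\|x_t-\xi\|\le\eta, \tag{1}$$
for a.e. $(\omega,t)$ with $\omega\in B$ and $\tau<t<\hat\tau$.

Supersolutions are defined symmetrically, and a solution is both. Section 8 shows that the definition of [Q20] implies this one for test fields of bounded type.

### Results

In the Bellman case, let $\theta$ be a progressive $U$-valued control, and let $p$ be a pair such that $\|\xi\|$ has all moments. Let $X=X^{p,\theta}$ solve $dX=\beta(t,X,\theta)dt+\sigma(t,X,\theta)dW$ after $\tau$, with $X_\tau=\xi$. Put
$$J(p;\theta)=E_\tau\int_{[\tau,T]}f(s,X,\theta)\,d\mu,\qquad\mathbb V(p)=\operatorname*{ess\,inf}_\theta J(p;\theta).$$

**Theorem 1 (envelopes).** Assume (H) in the Bellman case. There is a continuous field $V$ on $\mathbf C$ with $V(p)=\mathbb V(p)$ for all such pairs. It lies above every classical subsolution and below every classical supersolution. Moreover:

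- (a) For every compact $\mathcal K\subset\mathbf C$, there are classical subsolutions $\phi_n$ with $\sup_{[0,T]\times\mathcal K}|V-\phi_n|\to0$ in probability.
- (b) For every $(t,x)\in[0,T]\times\mathbf C$, there are classical supersolutions $\phi_n$ with $\phi_n(t,x)\to V(t,x)$ in $L^1$.

Under (Hb), the $\phi_n$ can be taken of bounded type.

**Theorem 2 (comparison).** Assume (H), with arbitrary $U_1,U_2$. If $u_1$ is a viscosity subsolution and $u_2$ a viscosity supersolution, then $u_1(t,x)\le u_2(t,x)$ a.s. for every $(t,x)\in[0,T]\times\mathbf C$. If (Hb) holds and $|u_i|\le\Xi\in L^2$, only test fields of bounded type are needed.

**Theorem 3.** Assume (H) in the Bellman case. Then $V$ is, up to modification, the unique viscosity solution.

**Corollary 4.** Assume only (A1), and use the definitions of [Q20]. Then $\underline u=V=\overline u$ on continuous paths. Moreover, $u_1\le V\le u_2$ for every viscosity subsolution $u_1$ and every viscosity supersolution $u_2$.

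By [Q20, Theorem 4.3], under (A1) the field $V$ is a viscosity solution in the sense of that paper. Corollary 4 shows that it is the only one.

## 3. Building blocks

Fix a smooth, concave, nondecreasing function $\chi$ with $\chi(y)=y$ for $y\le1$ and $\chi$ constant on $[2,\infty)$.

### The gauge

For $(z,y)\in\mathbb R\times\mathbb R^d$ put
$$\upsilon(z,y)=z^{-8}\big((z^4-|y|^4)^+\big)^3+3|y|^4,\qquad\Upsilon(x)=\upsilon(\|x\|,x(T)),$$
where the first term of $\upsilon$ is $0$ when $z=0$. The function $\upsilon$ is homogeneous of degree four and $C^2$, with locally Lipschitz second derivatives. It does not depend on $z$ where $|z|\le|y|$. Since $(1-s)^3+3s\in[1,3]$ on $[0,1]$,
$$\|x\|^4\le\Upsilon(x)\le3\|x\|^4 .$$

Let $dZ=\bar b\,dt+\bar S\,dW$, where $\bar a=(\bar b,\bar S)$ is bounded and $\bar S$ is a simple process on a deterministic partition. Put $Q(t,x)=\Upsilon(x_t-Z_t)$. The vertical derivatives of $Q$ are $D_y\upsilon$ and $D^2_y\upsilon$.

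The running maximum $z$ increases only when $z=|y|$, where $\partial_z\upsilon=0$. So the classical Itô formula applies to $Q$ with no $dz$ term.

Along a frozen path, the increment of $\nabla Q$ over a short interval is $-D_y^2\upsilon\,\Delta Z+O((\operatorname{osc}Z)^2)$. Indeed, $z$ can change only if $z-|y|\le\operatorname{osc}Z$, and $\partial_zD_y\upsilon=O(z-|y|)$. Hence $\mathfrak d_\omega\nabla Q=-\bar S^\top D^2_y\upsilon$. For $t<T$, Young's inequality gives
$$\mathcal A^aQ=(b-\bar b)\cdot D_y\upsilon+\tfrac12\operatorname{tr}\big((S-\bar S)(S-\bar S)^\top D_y^2\upsilon\big)\le c\,(Q+|a-\bar a|^4). \tag{2}$$

The same computation, with $\bar a=0$, applies to $\Upsilon(x_{t\wedge s}-x_{t\wedge\tau})$, where $s$ is deterministic and $\tau\le s$ is a stopping time. Its derivatives vanish for $t\le\tau$ and for $t>s$. They are continuous at $\tau$, because those of $\upsilon$ vanish at the origin.

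### Cylinder fields

Let $t_i=iT/N$ for $0\le i\le N$, and let $(s_j)$ be finitely many further times. All these times are called *grid times*. Put
$$\zeta(t,x)=(t,\mathbf x,\mathbf w),\qquad\mathbf x=(x(t\wedge t_i))_i,\qquad\mathbf w=(W(t\wedge s_j))_j .$$
If $dX=b\,dt+S\,dW$, then $d\zeta(t,X)=\mathbf b\,dt+\mathbf S\,dW$. The blocks of $(\mathbf b,\mathbf S)$ are $(1,0)$, $(b,S)1_{t<t_i}$ and $(0,I)1_{t<s_j}$. For $F\in C_b^\infty$ and $t<T$,
$$\mathcal A^aF(\zeta)=\mathcal B^{t,a}(DF,D^2F),\qquad\mathcal B^{t,a}(\mathbf p,\mathbf X):=\mathbf b\cdot\mathbf p+\tfrac12\operatorname{tr}(\mathbf S^\top\mathbf X\mathbf S).$$

We use the following density fact.

**(D)** Processes $c(t,\mathbf w)$, with $c\in C_b^\infty$ and arbitrary $(s_j)$, are $\|\cdot\|_1$-dense among integrable progressive processes.

To prove it, approximate first by simple processes and a terminal value. Then approximate their coefficients by smooth cylinder functions of $W$, and the time indicators by smooth functions.

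Every regular field constructed below is a smooth function of finitely many of the preceding blocks and of the functions $t\wedge t_i$, or a sum of one such field and a geometric series of them. Its derivatives and Itô formula therefore follow from the usual chain rule. In particular, for $t<T$,
$$\mathcal A^aj(\psi)\ge j'(\psi)\mathcal A^a\psi\quad\text{for smooth convex }j, \tag{3}$$
and the reverse inequality holds for concave $j$. A gauge composed with a function that is constant near infinity has degree $0$.

### Two penalties

For $r\ge0$ and $\lambda_r$ large, the field $\Gamma_r=e^{\lambda_r(T-t)}(8+8\Upsilon(x_t))^{r/4}$ satisfies
$$(1+\|x_t\|)^r\le\Gamma_r\le C_r(1+\|x_t\|)^r,\qquad\mathcal A^a\Gamma_r\le-\Gamma_r\quad\text{if }|a|\le L(1+\|x_t\|). \tag{4}$$

Put $o_N(t,x)=\max_i\|x_{t\wedge t_{i+1}}-x_{t\wedge t_i}\|$. Let $\Pi\mathbf x\in\mathbf D$ be the step path whose values at the times $t_i$ are the entries of $\mathbf x$. Then $\|x_t-\Pi\mathbf x\|\le o_N(t,x)$.

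**Lemma 5.** Given $L',\delta>0$, there are a constant $C$ and, for every $N$, a regular field $P_N\ge0$ of degree $0$ such that:

- $\mathcal A^aP_N\le0$ for $|a|\le L'$;
- $P_N\ge1$ where $o_N\ge\delta$;
- $P_N\le C/N$ where $o_N\le\delta/2$.

*Proof.* Let $\chi_0$ be smooth with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $q_i=\delta^{-4}\Upsilon(x_{t\wedge t_{i+1}}-x_{t\wedge t_i})$. There is $C_0$, independent of $N$, such that for $t<T$ and $|a|\le L'$,
$$|\mathcal A^a\chi_0(q_i)|\le C_0\chi(q_i),\qquad|\mathcal A^a\chi(q_i)|\le C_0 .$$
The first bound holds because its left side is bounded and vanishes for $q_i\le\frac12$. Set
$$P_N=\sum_i\big[\chi_0(q_i)+C_0(t_{i+1}-t)^+\chi(q_i)\big]+C_0^2\,\tfrac TN\,(T-t).$$
On $(t_i,t_{i+1})$, only the $i$-th summand has a nonzero generator, and that generator is at most $C_0^2T/N$. This gives the first property. If $o_N\ge\delta$, then some $q_i\ge1$. If $o_N\le\delta/2$, then all $q_i\le3/16$, and at most one summand is nonzero. ∎

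## 4. Approximation by classical semisolutions

In Propositions 6 and 7 we assume (Hb) in the Bellman case. There $L$ denotes a common bound and Lipschitz constant for $\kappa$, and $|f|\le M$.

**Proposition 6.** Fix $(t_0,x^0)\in[0,T]\times\mathbf C$, a control $\theta$ and $\varepsilon>0$. There is a test field $\phi=\psi+Y^e$ of bounded type, with $\psi\ge0$ and $e\ge-M$, such that
$$\mathcal A^{\kappa(t,x,\theta(t))}\phi+f(t,x,\theta(t))\le0\quad\text{on }[0,T]\times\mathbf D \tag{5}$$
and $E|\phi(t_0,x^0)-J(t_0,x^0;\theta)|\le\varepsilon$. In particular, $\phi$ is a classical supersolution.

*Proof.* Take $Z$ and $Q$ as in (2), and put $\varrho(t)=|\kappa(t,Z,\theta(t))-\bar a(t)|1_{t<T}$. For $a=\kappa(t,x,\theta(t))$ we have $|a-\bar a|\le L\|x_t-Z_t\|+\varrho$. By (2), $\mathcal A^aQ\le\lambda(Q+\varrho^4)$, with $\lambda$ independent of $Z$. Put
$$\psi_0=2M\chi\big(\delta^{-4}e^{\lambda(T-t)}Q\big),\qquad\psi=(1+T-t)\psi_0 .$$
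Concavity of $\chi$ gives $\mathcal A^a\psi\le-\psi_0+C_\delta\varrho^4$. Also $f(t,x,v)\le f(t,Z,v)+\rho_\delta+\psi_0$. Thus (5) holds with
$$e=f(t,Z,\theta)+\rho_\delta+C_\delta\varrho^4 .$$

Let $X$ be the trajectory from $(t_0,x^0)$ under $\theta$. On $[0,t_0]$, take $Z$ deterministic and smooth, converging uniformly to $x^0$. On $[t_0,T]$, take $\bar a$ simple, converging in $L^4$ to $\kappa(\cdot,X,\theta)$. Then $E\|Z-X\|^4\to0$ and $E\int_{t_0}^T\varrho^4dt\to0$. Hence $\phi(t_0,x^0)\to J(t_0,x^0;\theta)+Y^{\rho_\delta}(t_0)$ in $L^1$. It suffices to have chosen $\delta$ small. ∎

For subsolutions, a direct approximation of $\sigma$ would produce an error multiplied by an uncontrolled Hessian. We avoid this by first moving all randomness and path dependence into the cost.

**Proposition 7.** Fix a compact $\mathcal K\subset\mathbf C$ and $\varepsilon>0$. There is a classical subsolution $\phi=\psi-Y^e$ of bounded type, with $\psi\le M(1+T)$ and $e\ge0$, such that
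$$0\le\mathbb V(t,x)-\phi(t,x)\le Y^{e'}(t)\quad\text{a.s., for each }(t,x)\in[0,T]\times\mathcal K .$$
Here $e'\ge0$ is bounded and $\|e'\|_1\le C_T\varepsilon$, with $C_T$ depending only on $T$.

*Proof.* **Step 1: penalization.** Choose $\delta$ with $\|\rho_\delta\|_1\le\varepsilon$. Let $A=\{|a|\le L\}$. For $a\in A$ define
$$\ell(t,x,a)=\inf_v\{f(t,x,v)+K|a-\kappa(t,x,v)|^2\}\quad(t<T),\qquad\ell(T,x,a)=G(x).$$
For a progressive $A$-valued process $a=(b,S)$, let $Z$ continue $x_t$ with $dZ=b\,ds+S\,dW$. For any control $\theta$, the inequalities of Doob and Gronwall give
$$E_t\|X^{(t,x),\theta}-Z\|^2\le C_*E_t\int_t^T|a-\kappa(s,Z,\theta)|^2ds .$$
Moreover $f(s,X,v)\le f(s,Z,v)+\rho_\delta+2M\delta^{-2}\|X-Z\|^2$.

Take $K=2M\delta^{-2}(1+T)C_*$. Let $\theta(s)$ be the first point of the dense sequence in $U$ that attains $\ell(s,Z,a(s))$ up to a given error. Letting this error tend to zero yields
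$$\mathbb V(t,x)\le E_t\int_{[t,T]}\ell(s,Z,a)\,d\mu+Y^{\rho_\delta}(t). \tag{6}$$
With $M'=M+4KL^2$, we also have
$$-M\le\ell\le M',\qquad\min_a\ell\le M,\qquad\ell(t,x,\kappa(t,x,v))\le f(t,x,v). \tag{7}$$

**Step 2: a cylindrical cost.** Changing $x$ by at most $\delta'$ changes $\ell$ by at most $\rho_{\delta'}+4KL^2\delta'$. Choose $\delta'$ so that this process has norm at most $\varepsilon$. Take $P_N$ from Lemma 5 with parameters $L,\delta'$, and put
$$P_*=(M+M')\big(P_N+\chi(\Gamma_1/R')\big).$$
Then $\mathcal A^aP_*\le0$ for $a\in A$. Since $\mathcal K$ is bounded and equicontinuous, we can fix $N$ and $R'$ so that $P_*\le\varepsilon$ on $[0,T]\times\mathcal K$.

The function $(\mathbf x,a)\mapsto\ell(t,\Pi\mathbf x,a)$ defines a bounded progressive process in the separable Banach space $C(\{|\mathbf x|_\infty\le R'\}\times A)$. Approximate it by finitely valued processes whose values are Lipschitz functions, and apply (D). This gives a deterministic, bounded, Lipschitz function $\ell^\circ(t,\mathbf x,\mathbf w,a)$ that approximates the process arbitrarily well in $L^1(P\otimes\mu)$.

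Truncate $\ell^\circ$ to $[-M,M']$, and then subtract $(\min_a\ell^\circ-M)^+$. By (7), this at most doubles the error. We obtain $\min_a\ell^\circ\le M$ and
$$|\ell(t,x,a)-\ell^\circ(\zeta(t,x),a)|\le e_1(t)+P_*(t,x)\quad\text{on }[0,T]\times\mathbf D\times A, \tag{8}$$
with $e_1\ge0$ bounded and $\|e_1\|_1\le2\varepsilon$. Indeed, the approximation applies where $o_N<\delta'$ and $\|x_t\|<R'$. Elsewhere $P_*\ge M+M'$.

**Step 3: a Markov problem.** Let $w(\zeta)$ be the value function for the dynamics $d\zeta=\mathbf b\,dt+\mathbf S\,dW$, with running cost $\ell^\circ$ and terminal cost $\min_a\ell^\circ(T,\cdot,a)$. The controls are $A$-valued and adapted to the future increments of $W$.

By standard theory [K80, Chapter 3, §1], $w$ is bounded, continuous and Lipschitz in space, and it satisfies the dynamic programming principle. Hence it is uniformly continuous in time. Also $w\le M(1+T)$. To see this, use a control that on each short interval nearly minimizes $\ell^\circ$ at the left endpoint, and let the mesh tend to zero.

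Let $w_1$ be a fine spatial mollification of $w$. The coefficients $\mathbf b,\mathbf S$ do not depend on space, so the dynamic programming inequality for a constant control survives mollification. Expanding it over short intervals gives
$$\mathcal B^{t,a}(Dw_1,D^2w_1)+\ell^\circ(\cdot,a)\ge-\varepsilon\qquad(a\in A),$$
with $\partial_tw_1$ understood as a distribution in $t$. In particular $\partial_tw_1\ge-C$.

Extend $w_1$ to be constant in time outside $[0,T]$, and mollify in time at scale $\eta$. Call the result $F$. For small $\eta$, $|F-w|\le2\varepsilon$. At distance more than $\eta$ from the grid times, $F$ satisfies the last inequality with $-2\varepsilon$ on the right. At the other times it satisfies it with a constant independent of $\eta$.

Hence, for small $\eta$, there is a bounded deterministic $e_2\ge0$ with $\|e_2\|_1\le C_T\varepsilon$ and
$$\mathcal A^aF(\zeta)+\ell^\circ(\zeta,a)\ge-e_2(t)\quad\text{on }[0,T]\times\mathbf D\times A. \tag{9}$$

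**Step 4: conclusion.** Put $\psi=F(\zeta)-(1+T-t)P_*$ and $e=e_1+e_2$. By (7)–(9), $\phi=\psi-Y^e$ is a classical subsolution. Itô's formula gives $\phi\le\mathbb V$.

Fix a control of the Markov problem. By independence of increments, its cost from $\zeta(t,x)$ is the $\mathscr F_t$-conditional expected cost along $\zeta(s,Z)$. The process $P_*(s,Z)$ is a supermartingale. So (6) and (8) bound this cost from below by
$$\mathbb V(t,x)-Y^{\rho_\delta+e_1}(t)-(1+T)P_*(t,x).$$
The costs are Lipschitz in the initial state, uniformly in the control. Thus $w(t,\cdot)$ is an infimum over countably many controls, and the same lower bound holds for $w(\zeta(t,x))$. For $x\in\mathcal K$ we get
$$\mathbb V-\phi\le Y^{\rho_\delta+2e_1+e_2}+C_T\varepsilon .$$
Absorb the constant into $e'(T)$. ∎

### Localization

Now assume only (H). Let $\kappa^R,f^R$ be the data evaluated at the pointwise projection of $x$ onto the ball of radius $R$. They satisfy (Hb) with $M=L(1+R)^q$, and they keep the growth bounds of (H). The two trajectories agree as long as they stay in the ball. Moment estimates therefore give
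$$|J(p;\theta)|\le C(1+\|\xi\|)^q,\qquad|J-J^R|(p;\theta)\le C(1+\|\xi\|)^{q+1}/R. \tag{10}$$

Let $j$ be smooth and convex with $j(y)=y^+$ for $|y|\ge\varepsilon$, where $\varepsilon<1$. Then $0\le j'\le1$ and $y^+\le j(y)\le y^++\varepsilon$.

*Subsolutions.* Take $\phi=\psi-Y^e$ from Proposition 7 for the truncated data. Put
$$\psi_1=\psi-R^{-1/2}\Gamma_{q+1},\qquad\psi_2=-L\Gamma_q,\qquad\tilde\phi=\psi_2+j(\psi_1-\psi_2)-\varepsilon-Y^e .$$
For the original data and all $v$, the inequality $\mathcal A^\kappa\psi_i+f+e\ge0$ holds everywhere for $i=2$. It holds on $\{\|x_t\|\le R\}$ for $i=1$. Since $\psi\le L(1+T)(1+R)^q$, for large $R$ we have $\psi_1\le\psi_2-1$ on $\{\|x_t\|\ge R\}$.

Use (3) for $t<T$ and $j\le y^++\varepsilon$ for $t=T$. We obtain that
$$\tilde\phi\text{ is a classical subsolution, and }\tilde\phi\ge\phi-R^{-1/2}\Gamma_{q+1}-\varepsilon. \tag{11}$$

*Supersolutions.* Take $\phi=\psi+Y^e$ from Proposition 6 for the truncated data. Put
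$$\psi_1=\psi+R^{-1/2}\Gamma_{q+1},\qquad\psi_2=L\Gamma_q+M(1+T-t),\qquad\tilde\phi=\psi_2-j(\psi_2-\psi_1)+\varepsilon+Y^e .$$
Apply the same argument to the inequality $\mathcal A^\kappa\psi_i+f-e\le0$ at the single control value $\theta(t)$, using $\psi\ge0$ and $e\ge-M$. It shows that
$$\tilde\phi\text{ is a classical supersolution, and }\tilde\phi\le\phi+R^{-1/2}\Gamma_{q+1}+\varepsilon. \tag{12}$$

## 5. The value field

Controls can be pasted on $\mathscr F_\tau$-events. So the family $J(p;\theta)$ is directed downwards, and $\mathbb V(p)$ is a decreasing limit of costs. Together with the flow property, this gives, for every $\theta$ and every stopping time $\tau'\in[\tau,T]$,
$$\mathbb V(p)\le E_\tau\Big[\int_\tau^{\tau'}f(s,X,\theta)\,ds+\mathbb V(\tau',X_{\tau'})\Big]\le J(p;\theta). \tag{13}$$

**Proposition 8.** Under (H), in the Bellman case, there is a continuous field $V$ with $V(p)=\mathbb V(p)$. It is a viscosity solution.

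*Proof.* **Construction.** By (10), it suffices to construct $V$ under (Hb) and then let $R\to\infty$. Stability of the state equation gives
$$|\mathbb V(\tau,\xi)-\mathbb V(\tau,\xi')|\le Y^{\rho_\delta}(\tau)+C\|\xi-\xi'\|/\delta. \tag{14}$$
By Doob's inequality, $\sup_t|Y^e(t)|\to0$ in probability when $\|e\|_1\to0$. Proposition 7 therefore gives a continuous modification of $\mathbb V(\cdot,x)$ for each $x$.

Take these modifications for a countable dense set of paths. Use (14) along a sequence $\delta\to0$ for which $\sup_tY^{\rho_\delta}\to0$ a.s. The modifications then extend to a continuous field $V$.

By locality and (14), $V(p)=\mathbb V(p)$ when $\tau$ takes finitely many values. For general $\tau$, take such times $\tau_n$ with $0\le\tau_n-\tau\le1/n$. By (13) and (14),
$$|\mathbb V(p)-E_\tau V(\tau_n,\xi)|\le C/n+Y^{\rho_\delta}(\tau)+Cn^{-1/2}/\delta .$$
Let $n\to\infty$, and then $\delta\to0$.

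**Viscosity property.** Suppose that $\phi,p,B,\hat\tau,\eta$ violate the sub- or the supersolution condition. Let $\tau^\theta$ be the first time after $\tau$ at which $\|X_t-\xi\|=\eta$, capped at $\hat\tau$. The conditional probability of this exit before $\tau+h$ is at most $Ch$, uniformly in $\theta$. Hence
$$E_\tau(\tau^\theta-\tau)\ge c_0:=\sup_{h\in\mathbb Q_+}h\big(P(\hat\tau>\tau+h\mid\mathscr F_\tau)-Ch\big)>0 .$$
Write $\Lambda(t,x,v)=\mathcal A^{\kappa(t,x,v)}\phi(t,x)+f(t,x,v)$.

In the supersolution case, $\Lambda\ge\eta$ along $X$ on $(\tau,\tau^\theta)$. By (13), touching and Itô's formula, $J(p;\theta)\ge V(p)+\eta c_0$ on $B$ for every $\theta$. This is impossible.

In the subsolution case, the same three facts give, for every $\theta$,
$$E\Big[1_B\int_\tau^{\tau^\theta}\Lambda(t,X,\theta)\,dt\Big]\ge0 .$$
Define $\theta$ and $X$ successively on intervals of length $h$ as follows. Let $\theta(t)$ be the first point of the dense sequence that minimizes $\Lambda(t,X_{(t-h)\vee\tau},\cdot)$ up to $\eta/2$. By (1), on $B$ and for a.e. $t\in(\tau,\tau^\theta)$,
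$$\Lambda(t,X,\theta(t))\le-\eta/2+\rho_{R,\delta}(t)+C_\delta\|X_t-X_{(t-h)\vee\tau}\|,$$
where $R$ bounds $\|\xi\|+\eta$. Letting $h\to0$ and then $\delta\to0$ gives $0\le-\frac\eta2E[1_Bc_0]$, a contradiction. ∎

## 6. A variational principle along path extensions

This section holds for arbitrary $U_1,U_2$. The symmetric statements hold for supersolutions. The next lemma replaces compactness. Its perturbation depends on the successive near-maximizers only through their stopping times, and so it is adapted.

**Lemma 9.** Let $u$ be a viscosity subsolution and $\phi$ a test field. Suppose that $w=u-\phi$ is bounded above by an integrable random variable. Suppose also that $w(p_0)>\alpha$ with positive probability, for some pair $p_0$ and some $\alpha\in\mathbb R$.

Then for every $\nu>0$ there are a pair $p=(\tau,\xi)$ and a non-null $B'\in\mathscr F_\tau$, with $w(p)>\alpha$ on $B'$, such that one of the following holds.

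- (a) $\tau=T$ on $B'$.
- (b) For a non-null set of $(\omega,t)$ with $\omega\in B'$, $\tau<t<T$ and $t-\tau+\|W_t-W_\tau\|\le\nu$, there is $x\in\mathbf C$ with
$$\|x_t-\xi\|\le\nu,\qquad\mathcal H\phi(t,x)\ge-\nu\big(1+\sup_v|\kappa(t,x,v)|^2\big).$$

If $\phi$ is of bounded type, the proof uses only test fields of bounded type.

*Proof.* For a stopping time $\tau_k$ put $g_k(t,x)=\chi(\Upsilon(x_t-x_{t\wedge\tau_k}))$. These fields are regular of degree $0$, with uniform constants, and $|\mathcal A^ag_k|\le c(1+|a|^2)$. Let $\epsilon=\nu/(2c)$ and $B=\{w(p_0)>\alpha\}$.

We construct pairs $p_n=(\tau_n,\xi^n)$ inductively. Given $p_0\preceq\dots\preceq p_n$, put
$$w_n=1_Bw-\epsilon\sum_{k=1}^n2^{-k}g_k,\qquad a_n=Ew_n(p_n),\qquad S_n=\sup_{p'\succeq p_n}Ew_n(p')<\infty .$$
Choose $p_{n+1}\succeq p_n$ with $Ew_n(p_{n+1})\ge\max(a_n,S_n-8^{-n})$. Finally put $g=\sum_{k\ge1}2^{-k}g_k$ and $w_\infty=1_Bw-\epsilon g$.

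Since $g_k(p_n)=0$ for $k\ge n$, we have
$$a_{n+1}=Ew_n(p_{n+1})=Ew_\infty(p_{n+1}),$$
and $(a_n)$ is nondecreasing. For $l>n$,
$$S_n-8^{-n}\le a_{n+1}\le a_l\le S_n-\epsilon2^{-n-1}Eg_{n+1}(p_l).$$
Thus $E[\|\xi^l-\xi^{n+1}\|^4\wedge1]\le2\cdot4^{-n}/\epsilon$. So $\xi^n$ converges in probability in $\mathbf C$ to some $\xi$. With $\tau=\lim\tau_n$, $p=(\tau,\xi)$ is a pair, and $p\succeq p_n$ for all $n$.

We have $w_\infty(p_n)=w_\infty(\tau_n,\xi)$. Semicontinuity from the left and Fatou's lemma give $Ew_\infty(p)\ge\lim a_n$. For $p'\succeq p$, we have $Ew_\infty(p')\le S_n\le a_{n+1}+8^{-n}$. Hence $Ew_\infty(p')\le Ew_\infty(p)$. Pasting $p'$ and $p$ on events in $\mathscr F_\tau$ gives
$$E_\tau w_\infty(p')\le w_\infty(p)\qquad(p'\succeq p). \tag{15}$$

Since $E[1_Bw(p)]\ge a_0>\alpha P(B)$, the event $B\cap\{w(p)>\alpha\}$ is non-null. If $\tau=T$ a.s. on it, then (a) holds.

Otherwise it contains a non-null $B'\in\mathscr F_\tau$ on which $\xi$ and $w(p)$ are bounded and $\tau\le T_1$, for a constant $T_1<T$. Put
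$$\hat\phi=\phi+\epsilon g+E_t[1_{B'}w_\infty(p)],$$
and replace $p$ by $(T_1,0)$ off $B'$. By (15), the test field $\hat\phi$ touches $u$ from above at $p$ on $B'$.

Apply the definition of a subsolution with $\eta=\nu/2$. For $\hat\tau$ take the first time after $\tau$ at which $t-\tau+\|W_t-W_\tau\|=\nu$, capped at $T$. Since $|\mathcal H\hat\phi-\mathcal H\phi|\le\frac\nu2(1+\sup_v|\kappa|^2)$ for $t<T$, we obtain (b). ∎

**Lemma 10.** If $u$ is a viscosity subsolution and $\phi$ a classical supersolution, then $u(p)\le\phi(p)$ a.s. for every pair $p$.

*Proof.* Let $r\ge2$ be at least twice the growth degrees of $u$ and $\phi$. For $\delta>0$, Young's inequality gives $u-\phi-\delta\Gamma_r$ an integrable upper bound. By (4), $\mathcal H(\phi+\delta\Gamma_r)\le-\delta\Gamma_r$.

If the claim fails, apply Lemma 9 to $\phi+\delta\Gamma_r$, with $\delta$ small and $\alpha=0$. Alternative (a) contradicts the terminal conditions. Alternative (b) is impossible for small $\nu$.

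If (Hb) holds, $|u|\le\Xi$ and $\phi$ is of bounded type, take $r=0$. Then only test fields of bounded type occur. ∎

## 7. Proof of Theorem 2

We project the penalized semisolutions onto deterministic semicontinuous functions of $\zeta$. We then use the Crandall–Ishii lemma [CIL, Theorem 3.2] in the following form.

> Let $h_1$ be upper semicontinuous, $h_2$ lower semicontinuous and $\varphi\in C^2$. Suppose that $h_1(\zeta)-h_2(\zeta')-\varphi(\zeta,\zeta')$ has a local maximum at $(\hat\zeta,\hat\zeta')$. Then for each $\nu>0$ there are $(D_\zeta\varphi,\mathbf X)\in\bar J^{2,+}h_1(\hat\zeta)$ and $(-D_{\zeta'}\varphi,\mathbf X')\in\bar J^{2,-}h_2(\hat\zeta')$ with $\operatorname{diag}(\mathbf X,-\mathbf X')\le D^2\varphi+\nu(D^2\varphi)^2$.

We need a doubling function whose estimates do not depend on the dimension.

**Lemma 11.** For each $N$ there is $\Psi\in C^2((\mathbb R^d)^{N+1})$ with $\Psi(0)=0$ and $\Psi\ge|\mathbf x|_\infty^4$, and with the following property. For $i<N$, the first and second derivatives of
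$$y\mapsto\Psi(x_0,\dots,x_i,y,\dots,y)$$
are bounded by $c|\mathbf x|_\infty^3$ and $c|\mathbf x|^2_\infty$ respectively, with $c$ independent of $N$.

*Proof.* Take an even $k\ge N+2$, put $z=(\sum_l|x_l|^k)^{1/k}$, and set $\Psi=\upsilon(z,x_N)$. This function is $C^2$ off the origin and homogeneous of degree four, hence $C^2$ everywhere. Also $|\mathbf x|_\infty\le z\le2|\mathbf x|_\infty$.

With $s=|y|/z$, we have
$$|D_yz|\le2,\qquad\|D_y^2z\|\le kNs^{k-2}/z,\qquad|\partial_z\upsilon|\le192z^3(1-s)^2 .$$
Since $ks^{k-2}(1-s)^2\le4/k$, the term $\partial_z\upsilon\,D^2_yz$ is bounded by $768z^2$. All other terms in the chain rule are bounded by homogeneity of $\upsilon$. ∎

### Step 0: removing the terminal cost

Extend the horizon to $T+1$. On $[T,T+1)$ put $\kappa=0$ and $f=G(x_T)$, and take terminal cost $0$. For $t\ge T$ put $u_i(t,x)=(T+1-t)G(x_T)$.

The extended $u_1$ is still a subsolution. A violation on $\{\tau<T\}$ restricts to a violation for the original field, because $u_1(T)\le G$. On $\{\tau\ge T\}$, (1) and Itô's formula give $E_\tau(u_1-\phi)(\hat\tau,\xi)>0$, contrary to touching. The same argument applies to $u_2$.

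Renaming the horizon, we may assume
$$|u_i(t,x)|\le L(T-t)(1+\|x_t\|)^q\qquad\text{for }t\ge T-1. \tag{16}$$

### Step 1: choice of constants

Fix $(t_*,x^*)$ and $\varepsilon\in(0,1)$. By (4) and Lemma 10, $u_1\le L\Gamma_q$ and $u_2\ge-L\Gamma_q$ at every pair. We make the following choices in order.

**(i)** Put $\Theta_0=\varepsilon\Gamma_r$, where $r>q$ is at least twice the growth degrees of the $u_i$. Choose $M_0$ and $R$ so that $L\Gamma_q-\Theta_0\le M_0$ everywhere, and $L\Gamma_q-\Theta_0\le-M_0-1$ where $\|x_t\|\ge R-1$.

For the last assertion of the theorem, take instead $q=0$, $M_0=\sup L\Gamma_0$ and $\Theta_0=H\chi(\varepsilon\Gamma_1/H)$, with $H=2M_0+1$. All test fields below are then of bounded type.

In both cases $\mathcal A^\kappa\Theta_0\le0$. Put $L'=L(1+R)$ and $M=L(1+R)^q$.

**(ii)** Choose $\delta$ so that $\rho:=\rho_{R,\delta}$ has $\|\rho\|_1\le\varepsilon$. Let $c_1$ be the constant in (20) below. It comes from Lemma 11 and Young's inequality, and depends only on $d$ and $m$. Put
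$$K=2M\delta^{-4},\qquad\lambda=1+c_1+8c_1L_R^4,\qquad\gamma(t)=Ke^{\lambda(T-t)},$$
$$C_1=c_1\gamma(0)(2L')^4+2M+1 .$$
Choose $\delta'\le\min(\delta,\varepsilon)$ with $8c_1\gamma(0)\big((2L_R+2)\delta'\big)^4\le\varepsilon$.

**(iii)** Take $P_N$ from Lemma 5 with parameters $L',\delta'$. Fix $N$ with $C_1P_N(t_*,x^*)\le\varepsilon$.

**(iv)** Fix a dense sequence in the space of continuous vector-valued functions on $\{|\mathbf x|_\infty\le R\}$. Let $k(\omega,t,v)$ be the index of its first member at distance less than $\delta'$ from $(\kappa,f)(\omega,t,\Pi\,\cdot\,,v)$. By Arzelà–Ascoli, only finitely many indices occur for each $(\omega,t)$.

Define the *type* of $(\omega,t)$ as the finite family of finite sets
$$\big\{\{k(\omega,t,v_1,v_2):v_2\}:v_1\big\}.$$
There are countably many types. Numbering them gives a progressive integer-valued process $\iota$.

Apply (D) to a truncation of $\iota$. This gives times $(s_j)$ and $c\in C_b^\infty$ such that the set $\mathcal E=\{|\iota-c(t,\mathbf w)|\ge\frac13\}$ satisfies $C_1(P\otimes dt)(\mathcal E)\le\varepsilon$. Since $c$ is Lipschitz, there is $\eta_0\in(0,1)$ with the following property: two points outside $\mathcal E$ have the same type whenever $|t-t'|<\eta_0$ and $|\mathbf w-\mathbf w'|<\eta_0$.

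**(v)** Fix $n>2M_0/\eta_0^2$. With $n'$ still to be chosen, put
$$\varphi(\zeta,\zeta')=\gamma(t)\Psi(\mathbf x-\mathbf x')+5\varepsilon(1+T-t)+n|\mathbf w-\mathbf w'|^2+n'|t-t'|^2 .$$
Let $(\mathbf b,\mathbf S)$ and $(\mathbf b',\mathbf S')$ be coefficients as in Section 3, at any two times, with $|a|,|a'|\le L'$. Define
$$\mathcal D=\binom{\mathbf b}{\mathbf b'}\cdot D\varphi+\frac12\operatorname{tr}\Big[\binom{\mathbf S}{\mathbf S'}^{\!\top}D^2\varphi\binom{\mathbf S}{\mathbf S'}\Big].$$
The term with $n'$ contributes nothing to $\mathcal D$, since both time variables have drift $1$ and no diffusion. Choose $C_2$, independent of $n'$, so that $\mathcal D+2M+1\le C_2$ whenever $t,t'\in[0,T]$, $|\mathbf x|_\infty,|\mathbf x'|_\infty\le R$ and $|\mathbf w-\mathbf w'|\le1$.

**(vi)** Let $I$ be the $\eta$-neighbourhood of the grid times, with $\eta$ so small that $C_2|I|\le\varepsilon$. Choose $n'$ with $(2M_0/n')^{1/2}<\min(\eta_0,\eta/2,\varepsilon/M)$.

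Finally put
$$e=2\rho+C_11_{\mathcal E}+C_21_I\quad(t<T),\qquad e(T)=\varepsilon\|W_T\|,$$
$$\Theta=\Theta_0+C_1(1+T-t)P_N+Y^e .$$
Then $\Theta\ge\Theta_0+\varepsilon\|W_t\|$. With $C$ independent of $\varepsilon$,
$$E\Theta(t_*,x^*)\le C\varepsilon,\qquad\mathcal A^\kappa\Theta\le-C_1P_N-e\quad\text{on }\{\|x_t\|\le R\}. \tag{17}$$

### Step 2: projection

Let $O$ range over a countable base of open sets, and $p$ over all pairs. Define
$$h_1(\hat\zeta)=(-M_0-1)\vee\inf_{O\ni\hat\zeta}\ \sup_p\ \operatorname*{ess\,sup}_{\{\zeta(p)\in O\}}(u_1-\Theta)(p).$$
The essential supremum is over $\omega$, and equals $-\infty$ on a null event. The function $h_1$ is deterministic, upper semicontinuous and at most $M_0$. For every pair,
$$(u_1-\Theta)(p)\le h_1(\zeta(p))\quad\text{a.s.}$$

Where $(u_1-\Theta)(p)>-M_0-1$, we have $\|\xi\|\le R-1$ and $\varepsilon\|W_\tau\|\le2M_0+1$. So the set $\{h_1\ge-M_0\}$ is compact, and it consists of limits of such values $\zeta(p)$. Define the lower semicontinuous function $h_2\ge-M_0$ symmetrically from $u_2+\Theta$.

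**Claim.** Let $h_1(\hat\zeta)>-M_0$, $\hat t<T$ and $(\mathbf p,\mathbf X)\in\bar J^{2,+}h_1(\hat\zeta)$. For every $\nu>0$ there is $(\omega,t,x)$ with $t<T$, $\|x_t\|\le R$ and $|\zeta(t,x)-\hat\zeta|<\nu$, at which
$$\inf_{v_1}\sup_{v_2}\{\mathcal B^{t,\kappa}(\mathbf p,\mathbf X)+f\}\ge C_1P_N+e-\nu. \tag{18}$$

*Proof.* By approximation, we may assume $(\mathbf p,\mathbf X)\in J^{2,+}h_1(\hat\zeta)$. Fix a small $\nu'>0$. Gluing a quadratic polynomial to the constant $M_0+1$ gives $F\in C_b^\infty$ with
$$(F,DF,D^2F)(\hat\zeta)=(h_1(\hat\zeta),\mathbf p,\mathbf X+\nu'\mathrm{Id}),\qquad F-h_1\ge\min\big(1,\tfrac{\nu'}4|\cdot-\hat\zeta|^2\big).$$

Let $\alpha<0$ be close to $0$. By the definition of $h_1$, the field $u_1-\Theta-F(\zeta)$ exceeds $\alpha$ with positive probability at some pair. It has an integrable upper bound, so Lemma 9 applies to $\Theta+F(\zeta)$.

On the resulting event $B'$, we have $(h_1-F)(\zeta(p))>\alpha$. So $\zeta(p)$ is as close to $\hat\zeta$ as we wish. In particular $\tau<T$. Also $(u_1-\Theta)(p)>-M_0-1$, so $\|\xi\|\le R-1$. Alternative (b), with a small parameter, and (17) now give (18). ∎

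The symmetric claim holds for $h_2$.

### Step 3: doubling the variables

Suppose that $h_1(\zeta)-h_2(\zeta')-\varphi(\zeta,\zeta')$ is positive somewhere with $t,t'\in(-1,T+1)$. At such points $h_1>-M_0$ and $h_2<M_0$. By Step 2, a positive maximum is attained at some $(\hat\zeta,\hat\zeta')$ with $\hat t,\hat t'\in[0,T]$. There $\varphi\le2M_0$, so
$$|\hat{\mathbf w}-\hat{\mathbf w}'|<\eta_0,\qquad|\hat t-\hat t'|<\min(\eta_0,\eta/2,\varepsilon/M).$$
If $\hat t=T$ or $\hat t'=T$, then (16) gives $h_1(\hat\zeta)-h_2(\hat\zeta')\le M|\hat t-\hat t'|<\varepsilon<\varphi$. So both times are less than $T$.

Apply the Crandall–Ishii lemma and the two claims with a parameter $\nu$. Below, $o(1)$ refers to $\nu\to0$ with everything else fixed. We obtain points $(\omega,t,x)$ and $(\omega',t',x')$. Primes denote values at the second point.

Let $\Lambda(v)$ and $\Lambda'(v')$ be the expressions in braces in (18) and in its analogue for $h_2$. Then
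$$\begin{aligned}C_1(P_N+P_N')+e+e'&\le\inf\sup\Lambda-\inf\sup\Lambda'+o(1),\\ \Lambda(v)-\Lambda'(v')&\le\mathcal D+f-f'+o(1)\quad\text{uniformly in }v,v'.\end{aligned} \tag{19}$$
Here $\mathcal D$ is evaluated at $(\hat\zeta,\hat\zeta')$, with the coefficients given by $(t,\kappa)$ and $(t',\kappa')$.

*The times avoid $I$.* By (v), the right side of the first line of (19) is less than $C_2$ for small $\nu$. Hence $t,t'\notin I$. So $t,t',\hat t,\hat t'$ lie strictly between the same two consecutive grid times.

Consequently, the terms of $\mathcal D$ coming from $n|\mathbf w-\mathbf w'|^2$ cancel. Moreover, the coordinates of $\hat{\mathbf x}-\hat{\mathbf x}'$ with $t_i>\hat t$ are all equal, since $\hat\zeta$ and $\hat\zeta'$ are limits of values $\zeta(p)$. Put $\Delta=|\hat{\mathbf x}-\hat{\mathbf x}'|_\infty$. Lemma 11 and Young's inequality give
$$\mathcal D\le-5\varepsilon-\lambda\gamma(\hat t)\Delta^4+c_1\gamma(\hat t)\big(\Delta^4+|\kappa-\kappa'|^4\big). \tag{20}$$

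*The points have the same type.* By (20) and (ii), the right side of the first line of (19) is less than $C_1$ for small $\nu$. So neither point lies in $\mathcal E$, and $P_N,P_N'<1$. Thus the two points have the same type, and $o_N<\delta'$ at both.

Call $v,v'$ *matched* if $k(\omega,t,v)=k(\omega',t',v')$. Equality of types implies that for each $v_1'$ there is $v_1$ such that every $(v_1,v_2)$ is matched with some $(v_1',v_2')$. Therefore
$$\inf\sup\Lambda-\inf\sup\Lambda'\le\sup_{v,v'\text{ matched}}\big(\Lambda(v)-\Lambda'(v')\big).$$

For matched controls, pass from $x_t$ to $\Pi\mathbf x$ and then to $\Pi\mathbf x'$. Next switch from $(\omega,t,v)$ to $(\omega',t',v')$, and finally pass to $x'_{t'}$. This gives
$$|\kappa-\kappa'|\le L_R\Delta+(2L_R+2)\delta'+o(1),\qquad f-f'\le2\rho+\rho'+K\Delta^4+2\delta'+o(1).$$
Insert these bounds in (19) and (20). By the choices in (ii),
$$2\rho+2\rho'\le-2\varepsilon+2\rho+\rho'+o(1).$$
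This is false for small $\nu$.

### Step 4: conclusion

We have shown that $h_1(\zeta)-h_2(\zeta')\le\varphi(\zeta,\zeta')$. Take $\zeta=\zeta'=\zeta(t_*,x^*)$ to obtain
$$(u_1-u_2)(t_*,x^*)\le2\Theta(t_*,x^*)+5\varepsilon(1+T)\quad\text{a.s.}$$
By (17), $E(u_1-u_2)^+(t_*,x^*)\le C\varepsilon$. Let $\varepsilon\to0$. ∎

## 8. Proofs of the remaining statements

**Theorem 1.** Proposition 8 provides $V$. Classical subsolutions lie below $V$ by Itô's formula. Classical supersolutions lie above $V$ by Proposition 8 and Lemma 10.

Assume (Hb). By continuity, the estimate of Proposition 7 holds simultaneously on $[0,T]\times\mathcal K$. Doob's inequality then gives (a). Proposition 6, applied to controls whose costs decrease to $V(t,x)$, gives (b).

Under (H), apply these results to the truncated data, use (10)–(12), and let $R\to\infty$. ∎

**Theorem 3.** Combine Proposition 8 and Theorem 2. ∎

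**Corollary 4.** Classical semisolutions of bounded type are classical semisolutions in the sense of [Q20, Definition 2.3]. So Theorem 1 gives $\overline u\le V\le\underline u$ on continuous paths. The reverse inequalities $\underline u\le V\le\overline u$ hold under (A1) by [Q20, Theorem 5.1].

Now let $u$ be a subsolution in the sense of [Q20, Definition 2.4]. Then $u$ is continuous and $\sup|u|\in L^2$. For suitable $(k,\alpha)$, that definition requires
$$\operatorname*{ess\,liminf}_{(s,x)\to(\tau^+,\xi)}E_\tau[-\mathcal H\phi(s,x)]\le0\quad\text{on }B \tag{21}$$
whenever $\phi\in\mathscr C^2_{\mathscr F}$ satisfies, on $B$,
$$0=(\phi-u)(\tau,\xi)=\operatorname*{ess\,inf}_{\tau'\ge\tau}E_\tau\inf_y(\phi-u)(\tau',y). \tag{22}$$
Here $y$ ranges over the extensions of $\xi$ to $[0,\tau']$ whose $\alpha$-Hölder seminorm on $[\tau,\tau']$ is at most $k$. We have taken the localizing stopping time of that definition equal to $T$.

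Suppose that a test field $\phi$ of bounded type touches $u$ from above and satisfies (1). The infimum over $y$ in (22) can be taken over the paths
$$\xi+g\big((\cdot\wedge\tau'-\tau)^+\big),$$
with $g$ in a fixed countable dense subset of the Hölder ball of paths starting at $0$. Selecting a near-minimizer among them gives a bounded pair $p'\succeq p$. So touching implies (22).

On the other hand, $\mathcal H\phi$ is bounded for $t<T$. Hence (1) gives, on $B$ and near $(\tau,\xi)$,
$$E_\tau[-\mathcal H\phi(s,x)]\ge\eta-C\,P(\hat\tau\le s\mid\mathscr F_\tau).$$
The right side tends to $\eta$ as $s\downarrow\tau$, which contradicts (21).

Thus $u$ is a subsolution in our sense for test fields of bounded type. The same holds for supersolutions. Theorem 2 and Proposition 8 give $u_1\le V\le u_2$. By continuity, these inequalities hold simultaneously for all $(t,x)$. ∎

## References

- [BP] J. M. Borwein, D. Preiss, *A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions*, Trans. Amer. Math. Soc. 303 (1987).
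- [BLL] R. Buckdahn, J. Li, Y. Li, *Stochastic differential games with random coefficients and state constraints: associated stochastic Hamilton–Jacobi–Bellman–Isaacs equations with Neumann boundary conditions*, arXiv:2610.28062.
- [CGRR] A. Cosso, F. Gozzi, M. Rosestolato, F. Russo, *Path-dependent Hamilton–Jacobi–Bellman equation: uniqueness of Crandall–Lions viscosity solutions*, arXiv:2107.05959.
- [CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).
- [K80] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.
- [K00] N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients*, Probab. Theory Related Fields 117 (2000).
- [L] P.-L. Lions, *Viscosity solutions of fully nonlinear second-order equations and optimal stochastic control in infinite dimensions III*, J. Funct. Anal. 86 (1989).
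- [Q20] J. Qiu, *Stochastic path-dependent Hamilton–Jacobi–Bellman equations and controlled stochastic differential equations with random path-dependent coefficients*, arXiv:2006.13043.
- [Q20b] J. Qiu, *Controlled ordinary differential equations with random path-dependent coefficients and stochastic path-dependent Hamilton–Jacobi equations*, arXiv:2005.01232.
- [Q26] J. Qiu, *Existence and uniqueness of viscosity solutions for stochastic Hamilton–Jacobi–Bellman equations*, arXiv:2610.10806.
- [QY] J. Qiu, Y. Yang, *Optimal control of infinite-dimensional differential systems with randomness and path-dependence and stochastic path-dependent Hamilton–Jacobi equations*, arXiv:2307.08882.
- [QZ] J. Qiu, J. Zhang, *Stochastic differential games with random coefficients and stochastic Hamilton–Jacobi–Bellman–Isaacs equations*, Ann. Appl. Probab. 33 (2023), 889–930.
- [TZ] S. Tang, J. Zhou, *Viscosity solutions of second order path-dependent partial differential equations and applications*, arXiv:2405.06309.
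- [Z] J. Zhou, *Viscosity solutions to second order path-dependent Hamilton–Jacobi–Bellman equations and applications*, arXiv:2005.05309.
- [ZTZ] J. Zhou, N. Touzi, J. Zhang, *Viscosity solutions for HJB equations on the process space*, arXiv:2401.04920.
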